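# A short proof of existence and uniqueness for stationary linear stochastic delay equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basse-O'Connor, Nielsen, Pedersen and Rohde proved that a linear delay equation driven by integrable noise with stationary increments has a unique integrable stationary solution, provided the delay measure has a second moment and the characteristic function has no purely imaginary zeros. We derive existence and uniqueness from one convolution identity, in a few lines each. The complete proof uses only Fubini's theorem, the basic $L^1$ and $L^2$ theory of the Fourier transform, and the law of large numbers. It needs only a first moment of the delay measure.

## 1. The theorem

Let $\eta$ be a finite signed measure on $[0,\infty)$. Let $(Z_t)_{t\in\mathbb R}$ be a measurable process with stationary increments and $\mathbb E|Z_t|<\infty$ for all $t$. We seek measurable processes $X$ such that

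$$
X_t-X_s=\int_s^t\!\int_{[0,\infty)}X_{u-v}\,\eta(dv)\,du+Z_t-Z_s\qquad\text{a.s., for each }s<t. \tag{1}
$$

Put $h(z)=-z-\int e^{zv}\,\eta(dv)$ for $\operatorname{Re}z\le0$. Following [1], an *autoregressive kernel* is a function $x_0$ that satisfies

$$
x_0(t)=\mathbf 1_{[0,\infty)}(t)+\int_{-\infty}^t\int_{[0,\infty)}x_0(u-v)\,\eta(dv)\,du,\qquad t\in\mathbb R, \tag{2}
$$

and for which there is $\varepsilon>0$ with $e^{cu}x_0(u)\in L^2$ for all $c\in[-\varepsilon,0]$.

**Theorem 1.** *Suppose that $\int v\,|\eta|(dv)<\infty$ and that $h(iy)\ne0$ for all $y\in\mathbb R$. Then there is a unique autoregressive kernel $x_0$. For each $t$, the integral in*

$$
X_t=Z_t+\int_{\mathbb R}Z_{t-u}\int_{[0,\infty)}x_0(u-v)\,\eta(dv)\,du \tag{3}
$$

*converges absolutely almost surely, and $X$ is an integrable stationary solution of (1). Every solution $X'$ with $\sup_t\mathbb E|X'_t|/(1+|t|)<\infty$ is a modification of $X$. In particular, every integrable stationary solution is a modification of $X$.*

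### Previous work

Under the stronger hypothesis $\int v^2\,|\eta|(dv)<\infty$, and with uniqueness among integrable stationary solutions, this is the main theorem of Basse-O'Connor, Nielsen, Pedersen and Rohde [1, Theorem 2.4].

Earlier, compactly supported $\eta$ had been treated by Gushchin and Küchler [6] for Lévy noise and by Mohammed and Scheutzow [8] for general noise. Barndorff-Nielsen and Basse-O'Connor [3] treated $\eta=-\lambda\delta_0$.

The theorem was later extended to systems in [2, Theorem 3.1]. Nielsen [9] studies cointegrated solutions under an exponential moment condition. Guinea Juliá and Roux [5] treat fractional Brownian noise and finitely many delays by variation of constants. In deterministic Volterra theory, $x_0$ is the whole-line differential resolvent, and its integrability is obtained from Wiener's lemma [4, Chapters 2–3].

### What is new

Solving a convolution equation by a resolvent is a classical idea. The simplification here is to invert the equation in its *integrated* form (1), on the whole line. In that form every operator is convolution with a finite measure, and these operators commute. No initial value problem arises, and no regularity of the processes is needed.

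| Task | Proof in [1] | Proof here |
|---|---|---|
| Kernel | A Hardy space lemma, proved by contour integration | Plancherel's theorem and identity (4) |
| Existence | Rearrangement of a fourfold integral | One line from identity (6) |
| Uniqueness | Laplace transforms of sample paths, a variation-of-constants lemma, a limit $s\to-\infty$, and $L^1$-continuity | Three lines from the same identity |
| Stationarity | Truncation, Riemann sums, and an $L^1$-continuity theorem quoted from [3] | The law of large numbers |
| Moment of $\eta$ | Second | First |

I know of no earlier proof of the theorem along these lines, but several ingredients are standard. Deducing integrability from an $L^2$ bound on the derivative of the Fourier transform is the Carlson–Beurling argument, which [1] also uses. The kernel is described by its Fourier transform in [2]. Step 2 below is the classical argument that measurable subadditive functions are locally bounded [7, Chapter VII], and Step 4 is Monte Carlo integration. The proof of Theorem 1 uses no result from any of the references.

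## 2. Proof of Theorem 1

### Notation

Write $\hat\mu(y)=\int e^{iyu}\mu(du)$, and let $\|\mu\|$ be the total variation norm. Identify $f\in L^1$ with the measure $f(u)\,du$. We use two spaces.

- $\mathcal M$ is the set of signed measures on $\mathbb R$ with $\int(1+|u|)\,|\mu|(du)<\infty$.
- $\mathcal P$ is the set of measurable processes $Y$ with $\mathbb E|Y_t|\le C(1+|t|)$ for some $C$ and all $t$. Equality in $\mathcal P$ means equality up to modification.

Since $1+|u+v|\le(1+|u|)(1+|v|)$, the space $\mathcal M$ is a commutative algebra under convolution. For the same reason, if $\mu\in\mathcal M$ and $Y\in\mathcal P$, then

$$
\mathbb E\int|Y_{t-u}|\,|\mu|(du)\le C(1+|t|)\int(1+|u|)\,|\mu|(du).
$$

So for each $t$ the integral $(\mu*Y)_t=\int Y_{t-u}\,\mu(du)$ converges absolutely a.s. We set it to $0$ where it does not. Then $\mu*Y\in\mathcal P$, and the case $C=0$ shows that this operation respects modifications. Fubini's theorem gives

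$$
\mu*(\mu'*Y)=(\mu*\mu')*Y\qquad(\mu,\mu'\in\mathcal M).
$$

### Step 1. There is a function $x\in\mathcal M$ with $\hat x(y)=1/h(iy)$

Let $H(y)=h(iy)=-iy-\hat\eta(y)$, and let $\nu$ be the finite measure $\delta_0(dv)+v\,\eta(dv)$. Then $H$ is $C^1$, with $H'=-i\hat\nu$. Since $H$ has no zeros and $|H(y)|\ge|y|-\|\eta\|$, we have $|H(y)|\ge\kappa(1+|y|)$ for some $\kappa>0$. Hence both $1/H$ and $-i(1/H)'=\hat\nu/H^2$ lie in $L^2$.

By Plancherel's theorem there is $x\in L^2$ with $\hat x=1/H$, and $u\,x(u)$ lies in $L^2$ with transform $\hat\nu/H^2$. The function $x$ is real because $H(-y)=\overline{H(y)}$. As $(1+|u|)x(u)\in L^2$, the Cauchy–Schwarz inequality gives $x\in L^1$.

Now $\nu*x*x\in L^1\cap L^2$ also has transform $\hat\nu/H^2$. Therefore

$$
u\,x(u)=(\nu*x*x)(u)\quad\text{a.e.} \tag{4}
$$

The right side is integrable, so $x\in\mathcal M$.

### Step 2. The noise belongs to $\mathcal P$

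The function $f(t)=\mathbb E|Z_t-Z_0|$ is finite and measurable. Choose $N$ so that $A=\{u\in[0,2]:f(u)\le N\}$ has measure greater than $3/2$. For $t\in[0,1]$, the sets $A$ and $A+t$ both lie in $[0,3]$, so they meet. Thus $t=u-u'$ with $u,u'\in A$, and

$$
f(t)=\mathbb E|Z_u-Z_{u'}|\le2N.
$$

Adding increments of length at most $1$ gives $f(t)\le2N(1+|t|)$ for all $t$. Hence $Z\in\mathcal P$.

### Step 3. Existence and uniqueness

For $a>0$ define three elements of $\mathcal M$:

$$
b_a=\mathbf 1_{[0,a)},\qquad \Delta_a=\delta_0-\delta_a,\qquad D_a=\Delta_a-b_a*\eta .
$$

Taking $s=t-a$, we see that for $X\in\mathcal P$ equation (1) says exactly

$$
D_a*X=\Delta_a*Z\qquad\text{for all }a>0. \tag{5}
$$

Since $\hat\Delta_a(y)=1-e^{iya}=-iy\,\hat b_a(y)$, we have $\hat D_a=H\hat b_a$. This gives the key identity

$$
\boxed{\,x*D_a=b_a.\,} \tag{6}
$$

*Existence.* Put $X=Z+x*\eta*Z$, which belongs to $\mathcal P$ by Steps 1 and 2. By (6),

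$$
D_a*X=D_a*Z+b_a*\eta*Z=\Delta_a*Z .
$$

*Uniqueness.* Let $U$ be the difference of two solutions in $\mathcal P$, so that $D_a*U=0$ for all $a>0$. Then, successively,

$$
b_a*U=x*(D_a*U)=0,
$$

$$
\Delta_a*U=D_a*U+\eta*(b_a*U)=0,
$$

$$
\mathbb E|U_t|=\mathbb E\,|U_t-(b_1*U)_t|\le\int_0^1\mathbb E|U_t-U_{t-a}|\,da=0 .
$$

### Step 4. Stationarity

Let $k=x*\eta$. Since $\int k=\hat\eta(0)/H(0)=-1$,

$$
X_t=\int_{\mathbb R}(Z_{t-u}-Z_t)\,k(u)\,du\quad\text{a.s.}
$$

On a second probability space, take i.i.d. variables $T_1,T_2,\dots$ with density $|k|/\|k\|$. On the product space, set

$$
S^n_t=\frac{\|k\|}{n}\sum_{j=1}^n\operatorname{sgn}\big(k(T_j)\big)\,\big(Z_{t-T_j}-Z_t\big).
$$

For fixed values of the $T_j$, the process $S^n$ is stationary because $Z$ has stationary increments. Averaging over the $T_j$ shows that $S^n$ is stationary.

For fixed $t$ and almost every fixed path of $Z$, the summands are i.i.d. and integrable. The strong law of large numbers and Fubini's theorem therefore give $S^n_t\to X_t$ a.s. So the finite-dimensional distributions of $X$ are limits of shift-invariant ones, and $X$ is stationary.

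### Step 5. The function $x$ is the autoregressive kernel

Steps 1–4 prove the theorem with $x$ in place of $x_0$ in (3). It remains to match the two descriptions of the kernel.

Suppose that $x_0\in L^2$ satisfies (2). Subtracting (2) at $t-1$ from (2) at $t$ gives $x_0*D_1=b_1$, so $\hat x_0H\hat b_1=\hat b_1$. Since $\hat b_1\neq0$ a.e., we get $x_0=x$ a.e. Equation (2) then determines $x_0$ at every point. Thus the autoregressive kernel is unique, and (3) is the process constructed in Step 3.

The existence of the kernel is a separate lemma in [1]. We prove it too, by checking the two defining properties.

*Equation (2).* Define the bounded function

$$
x_0(t)=\mathbf 1_{[0,\infty)}(t)+\int_{-\infty}^tk(u)\,du .
$$

By (6), $\Delta_1*x_0=b_1+b_1*k=\Delta_1*x$ a.e. So $x_0-x$ is a.e. periodic with period $1$. Also $\int_{-n}^{1-n}|x_0-x|\to0$, since $x\in L^1$ and $x_0(t)\to0$ as $t\to-\infty$. Hence $x_0=x$ a.e. It follows that $k=x_0*\eta$ a.e., which gives (2).

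*The weighted $L^2$ condition.* Put $u_-=\max(-u,0)$ and $m_n=\int u_-^n|x(u)|\,du$, with $m_0=\|x\|$. For $v\ge0$ we have $(u+u'+v)_-\le u_-+u'_-$. Since $\nu$ is carried by $[0,\infty)$, identity (4) gives

$$
m_{n+1}\le\int u_-^n\,|u\,x(u)|\,du\le\|\nu\|\sum_{j=0}^n\binom nj m_jm_{n-j}.
$$

By induction, $m_n\le n!\,\|\nu\|^n\|x\|^{n+1}$. Summing the exponential series shows that $\int e^{2\varepsilon u_-}|x(u)|\,du<\infty$ whenever $2\varepsilon\|\nu\|\|x\|<1$. Since $x_0$ is bounded, $e^{cu}x_0(u)\in L^2$ for all $c\in[-\varepsilon,0]$. This completes the proof of Theorem 1. $\blacksquare$

## 3. A by-product: removing the moment condition

This section is not used above. It shows that the same argument needs no moment of $\eta$ if one replaces formula (3) and quotes the following classical result.

**Wiener's lemma** (see [4, Chapter 2]). *If $\varphi\in L^1(\mathbb R)$ and $1-\hat\varphi$ has no real zeros, then $1/(1-\hat\varphi)=1+\hat r$ for some $r\in L^1(\mathbb R)$.*

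**Theorem 2.** *Let $\eta$ be any finite signed measure on $[0,\infty)$ with $h(iy)\neq0$ for all $y\in\mathbb R$. Then (1) has exactly one integrable stationary solution, up to modification.*

*Proof.* Let $g(u)=e^{-u}\mathbf 1_{[0,\infty)}(u)$ and $\varphi=g+g*\eta$. Since $\hat g(y)=1/(1-iy)$, the function $1-\hat\varphi=H\hat g$ has no zeros. With $r$ from Wiener's lemma, $x=g+g*r$ is integrable and $\hat x=1/H$. So (6) holds.

All finite signed measures act associatively on measurable processes with bounded first moments, by the same Fubini argument as before. The uniqueness proof in Step 3 therefore applies unchanged to integrable stationary solutions.

By Step 2, the processes $Y=Z-b_1*Z$ and $W=\Delta_1*Z$ have bounded first moments. Put

$$
X=Y+x*(\eta*Y+W).
$$

Using (6) and $\Delta_a*b_1=b_a*\Delta_1$, we get

$$
D_a*X=\Delta_a*Y+b_a*W=\Delta_a*Z,
$$

so $X$ solves (1).

Finally, $X_t=\int(Z_{t-u}-Z_{t-u-a})\,\rho(du,da)$ for the finite signed measure

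$$
\rho=(\delta_0+x*\eta)\otimes b_1+x\otimes\delta_1\quad\text{on }\mathbb R\times[0,1].
$$

The argument of Step 4, with samples drawn from $|\rho|/\|\rho\|$, shows that $X$ is stationary. $\blacksquare$
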